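\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\bdy}{\partial\Omega}
\newcommand{\cH}{\mathcal H}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}
\title{Necessary and sufficient conditions for traces of functions of bounded variation in metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

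\begin{abstract}
Let $\Om$ be an arbitrary open subset of a complete doubling metric measure space with a $1$-Poincar\'e inequality. We show that all functions in $\BV(\Om)$ have capacitary traces at almost every boundary point if and only if a boxing inequality holds near almost every boundary point and Lipschitz functions are dense in $N^{1,1}(\Om)$. In $\R^n$, and in all Ahlfors regular spaces, these conditions are necessary and sufficient for the conclusion of the trace theorem of Lahti and Shanmugalingam. We also characterize the bounded open sets whose trace space is $L^1(\bdy)$, and give criteria for traces with subcritical exponents.
\end{abstract}

\section{Introduction}

Boundary conditions for functions of least gradient are expressed in terms of traces. It is therefore a basic problem to decide on which open sets $\Om$ every $u\in\BV(\Om)$ has a trace, that is, a Lebesgue value relative to $\Om$ at almost every point of $\bdy$ with respect to the codimension $1$ Hausdorff measure $\cH$. This paper gives conditions that are both necessary and sufficient.

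For bounded Lipschitz domains in $\R^n$, traces exist and fill out $L^1(\bdy)$ \cite{Gag}. For sets of finite perimeter whose topological and measure theoretic boundaries agree up to an $\cH$-null set, the $L^1$ estimate for traces is characterized by a perimeter inequality, see \cite{AG}, \cite[Chapter 9]{Maz}, and \cite{BM} for rough traces in metric spaces. Within that class, Su, Wang and Zhang \cite{SWZ} recently related the estimate to the John condition.

In metric spaces, Lahti and Shanmugalingam \cite[Theorem 3.4]{LS} proved that traces exist, with convergence in the $L^{Q/(Q-1)}$ mean, if $\Om$ is bounded, is itself doubling, supports a $(1,1)$-Poincar\'e inequality, and satisfies a measure density condition. The boundary may have infinite measure. If it is also upper regular, they obtained an $L^1$ estimate \cite[Theorem 5.5]{LS}, and under two-sided regularity the trace operator is onto $L^1(\bdy)$ by \cite{MSS}. Lahti \cite[Theorem 1.1]{L} localized the doubling and Poincar\'e assumptions and replaced the density condition by an asymptotic one. To our knowledge, no necessary and sufficient condition for the existence of traces on general open sets was known, even in $\R^n$.

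We prove three main results, Theorems \ref{thm:main}, \ref{thm:L1} and \ref{thm:sub}. The first identifies the following two properties as the ones that matter:
\begin{itemize}
\item near $\cH$-almost every boundary point, the Hausdorff content of a set $E\subset\Om$ is controlled by $\Vert\chi_E\Vert_{\BV(\Om)}$ (a boxing inequality);
\item Lipschitz functions on the whole space are dense in $N^{1,1}(\Om)$.
\end{itemize}
For an arbitrary open set, they hold if and only if traces exist in a capacitary sense, which is stronger than the sense of \cite{LS}. In Ahlfors $Q$-regular spaces the first property is a local isoperimetric inequality, and the two properties are already necessary for the conclusion of \cite[Theorem 3.4]{LS}. The second theorem characterizes the bounded open sets on which traces exist and are integrable, and shows that the trace operator is then always onto $L^1(\bdy)$. The third gives a pointwise criterion for traces in the $L^q$ mean for any $q>1$. It is always sufficient, and it is necessary for rectifiable or regular boundaries. We show by an example that it is not necessary in general. For subcritical $q$ on completely general boundaries, and for $q=1$, the only characterization of existence that we have is the less explicit Proposition \ref{prop:soft}.

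The paper is organized as follows. Section 2 contains the definitions and some estimates for Hausdorff contents. In Section 3 we prove Theorem \ref{thm:main}. The main step is Proposition \ref{prop:density}, which produces Lipschitz approximations from the existence of traces. Section 4 compares the result with \cite{LS,L} and applies it to planar Jordan domains. Section 5 deals with $L^1$ estimates and Section 6 with subcritical exponents.

Several of our tools are adapted from earlier work. For the boxing inequality in metric spaces see \cite{KKST1}, and for fractional versions on John domains see \cite{HLLW}. Lemma \ref{lem:max} is a metric version of a capacitary maximal inequality from \cite{COS}. The passage from an isoperimetric inequality to density bounds is a classical device, see for example \cite{A,HKT}, and the extension in Section 5 follows the scheme of \cite{Gag,MSS}.

\section{Preliminaries}

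Throughout, $(X,d,\mu)$ is a complete metric space with a Borel regular measure that is doubling with constant $C_d$ and supports a $(1,1)$-Poincar\'e inequality with dilation constant $\lambda$, as in \cite{LS}. Closed bounded subsets of $X$ are compact. We fix $Q>1$ such that
\begin{equation}\label{eq:Q}
\frac{\mu(B(y,r))}{\mu(B(x,R))}\ge c\Big(\frac rR\Big)^Q\qquad\text{for }0<r\le R,\ y\in B(x,R),
\end{equation}
and put $Q^*=Q/(Q-1)$ and $\sigma=Q^*-1$. We call $\mu$ Ahlfors $Q$-regular if $\mu(B(x,r))$ is comparable to $r^Q$ for all radii below the diameter of $X$. Constants $c,C>0$ depend only on $X$ unless the context indicates otherwise. When the center is clear we write $B_r$ for $B(x,r)$. A \emph{cutoff function} of $B_r$ is a $1/r$-Lipschitz function $X\to[0,1]$ that equals $1$ on $B_r$ and $0$ outside $B_{2r}$.

The set $\Om$ is always open, with $\emptyset\ne\Om\ne X$. We write
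\[
N_\rho=\{y\in\Om:\dist(y,\bdy)\le\rho\}.
\]
For every finite measure $m$ on $\Om$ we have $m(N_\rho)\to0$ as $\rho\to0$.

The minimal $1$-weak upper gradient of $u$ is denoted by $g_u$. It vanishes a.e.\ on each level set of $u$. The Newton--Sobolev space $N^{1,1}(\Om)$ has the norm $\int_\Om(|u|+g_u)\,d\mu$, and in $\R^n$ it is $W^{1,1}(\Om)$; see \cite{BB}. For an open set $U$, the total variation $\Vert Du\Vert(U)$ is the infimum of $\liminf_j\int_Ug_{u_j}\,d\mu$ over all $u_j\in\Lip_\loc(U)$ converging to $u$ in $L^1_\loc(U)$. We set $\Vert u\Vert_{\BV(U)}=\Vert u\Vert_{L^1(U)}+\Vert Du\Vert(U)$ and $P(E,\cdot)=\Vert D\chi_E\Vert$. We use the following standard facts.
\begin{enumerate}
\item[(F1)] The total variation is subadditive, is lower semicontinuous in $L^1_\loc(U)$, and does not increase under composition with $1$-Lipschitz functions. When finite, it defines a Radon measure on $U$. The coarea formula $\Vert Du\Vert(U)=\int_\R P(\{u>t\},U)\,dt$ holds. See \cite{M}.
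\item[(F2)] Locally Lipschitz functions are dense in $N^{1,1}(U)$ \cite[Theorem 5.47]{BB}. For $u\in\BV(U)$ there are $u_j\in\Lip_\loc(U)$ with $u_j\to u$ in $L^1(U)$ and $\int_Ug_{u_j}\,d\mu\to\Vert Du\Vert(U)$ \cite[Section 3]{LLW}.
\end{enumerate}
By (F2) and the Leibniz rule, if $\eta:X\to[0,1]$ is $L$-Lipschitz and vanishes outside an open set $V$, then
\begin{equation}\label{eq:leibniz}
\Vert D(\eta u)\Vert(\Om)\le\Vert Du\Vert(\Om\cap V)+L\int_{\Om\cap V}|u|\,d\mu .
\end{equation}
If $f_j\to u$ in $L^1(\Om)$ and $\limsup_j\int_\Om g_{f_j}\,d\mu\le\Vert Du\Vert(\Om)<\infty$, then lower semicontinuity in the open set $\Om\setminus N_\rho$ gives
\begin{equation}\label{eq:layer}
\limsup_{j\to\infty}\int_{N_\rho}g_{f_j}\,d\mu\le\Vert Du\Vert(N_\rho).
\end{equation}

The content $\cH_R(A)$ is the infimum of $\sum_i\mu(B(x_i,r_i))/r_i$ over all countable covers of $A$ by balls with radii $r_i\le R$, and $\cH=\lim_{R\to0}\cH_R$. By \eqref{eq:Q}, a cover of a bounded set with a small sum uses only small balls. Hence $\cH_1$ and $\cH$ have the same null sets. Since $\BV$ functions are defined only a.e., we use the essential content and its Choquet integral,
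\[
h(E)=\inf\{\cH_1(E'):\mu(E\setminus E')=0\},\qquad
\int_A|u|\,dh=\int_0^\infty h(A\cap\{|u|>t\})\,dt.
\]
The set function $h$ is monotone and countably subadditive, and
\[
\int_A|u+v|\,dh\le2\int_A|u|\,dh+2\int_A|v|\,dh.
\]
For $0<r\le1$ let
\[
\omega(x,r)=\inf_{r\le s\le1}\frac{\mu(B(x,s))}s.
\]
Then $h(B(x,r))\le\cH_1(B(x,r))\le\omega(x,r)\le\mu(B(x,r))/r$. The function $\omega$ is nondecreasing in $r$. It satisfies $\omega(x,2r)\le C_d\,\omega(x,r)$, and $\omega(y,r)\le C_d\,\omega(x,r)$ when $d(x,y)\le r$. In the Ahlfors regular case it is comparable to $r^{Q-1}$.

\begin{lemma}\label{lem:content}
Let $B=B(x,r)$ with $r\le1$, and let $E\subset B$ be measurable with $h(E)<c_0\,\omega(x,r)$, where $c_0=C_d^{-2}$. Then
\[
\frac{\mu(E)}{\mu(B)}\le C\Big(\frac{r\,h(E)}{\mu(B)}\Big)^{Q^*}
\qquad\text{and}\qquad
\frac{\mu(E)}r\le C\Big(\frac{h(E)}{\omega(x,r)}\Big)^{\sigma}h(E).
\]
In particular, $h(B(x,r))\ge c\,\omega(x,r)$ for every ball with $r\le1$.
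\end{lemma}

\begin{proof}
Cover almost all of $E$ by balls $B_i$ of radii $r_i\le1$ that meet $B$, with $\sum_i\mu(B_i)/r_i<c_0\,\omega(x,r)$. If $r_i\ge r$, then $B(x,r_i)\subset3B_i$ and so $\mu(B_i)/r_i\ge c_0\,\omega(x,r)$. Hence all $r_i<r$, and \eqref{eq:Q} gives $r_i\le Cr(\mu(B_i)/\mu(B))^{1/Q}$. Thus
\[
\sum_i\frac{\mu(B_i)}{r_i}\ge c\,\frac{\mu(B)^{1/Q}}r\sum_i\mu(B_i)^{1/Q^*}\ge c\,\frac{\mu(B)^{1/Q}}r\,\mu(E)^{1/Q^*}.
\]
This is the first inequality. The other claims follow from it, since $\omega(x,r)\le\mu(B)/r$.
\end{proof}

The second part of the next lemma is a variant of \cite[Lemma 6.4]{LS}.

\begin{lemma}\label{lem:measure}
Let $m$ be a finite Borel measure on $X$ and let $t>0$. Then
\[
\cH_1\big(\{x: m(B(x,r))>t\,\omega(x,r)\text{ for some }r\le1/5\}\big)\le Cm(X)/t.
\]
Moreover, $m(\Om\cap B(x,r))/\omega(x,r)\to0$ as $r\to0$ for $\cH$-a.e.\ $x\in\bdy$.
\end{lemma}

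\begin{proof}
The first claim follows from the $5$-covering theorem and the bound $\cH_1(B(x,5r))\le C\omega(x,r)$. For the second, apply the first to the restriction of $m$ to $N_\rho$, and let $\rho\to0$ and then $t\to0$.
\end{proof}

Lemma \ref{lem:measure} yields the well-known boxing inequality
\begin{equation}\label{eq:boxX}
h(E)\le C\big(P(E,X)+\mu(E)\big).
\end{equation}
Indeed, let $y$ be a density point of $E$. Either $E$ fills half of $B(y,1/(5\lambda))$, or it fills a proportion between $1/(2C_d)$ and $1/2$ of some smaller ball $B(y,r)$, to which the Poincar\'e inequality applies. In both cases $m=P(E,\cdot)+\mu|_E$ satisfies $m(B(y,s))\ge c\,\omega(y,s)$ for some $s\le1/5$.

\begin{lemma}\label{lem:max}
Let $u$ be measurable on $X$ and let $t>0$. Then
\[
\cH_1\Big(\Big\{x:\int_{B(x,r)}|u|\,dh>t\,\omega(x,r)\text{ for some }r\le1/10\Big\}\Big)\le\frac Ct\int_X|u|\,dh.
\]
\end{lemma}

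\begin{proof}
Let $I$ be any real number larger than $\int_X|u|\,dh$. For $k\ge0$ put $t_k=2^{k-1}t$ and $E_k=\{|u|>t_k\}$. Then $\sum_kt_kh(E_k)<2I$. Cover almost all of $E_k$ by balls $B_{k,i}=B(x_{k,i},r_{k,i})$ with $r_{k,i}\le1$, in such a way that the measure
\[
m=\sum_{k,i}t_k\frac{\mu(B_{k,i})}{r_{k,i}}\,\delta_{x_{k,i}}
\]
has mass at most $2I$. The set $U=\bigcup_{k,i}2B_{k,i}$ satisfies $\cH_1(U)\le CI/t$. If $x\notin U$ and $B_{k,i}$ meets $B(x,r)$, then $r_{k,i}<r$ and so $x_{k,i}\in B(x,2r)$. For $x\notin U$ we therefore have
\[
\int_{B(x,r)}|u|\,dh\le\frac t2\,\omega(x,r)+\sum_kt_kh(E_k\cap B(x,r))\le\frac t2\,\omega(x,r)+m(B(x,2r)),
\]
and Lemma \ref{lem:measure} finishes the proof.
\end{proof}

\section{Traces of $\BV$ functions}

\begin{definition}
Let $u$ be measurable on $\Om$, let $x\in\bdy$ and let $1\le q<\infty$. A number $\ell\in\R$ is the \emph{$L^q$-trace} of $u$ at $x$ if
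\[
\lim_{r\to0}\fint_{\Om\cap B(x,r)}|u-\ell|^q\,d\mu=0.
\]
The $L^1$-trace is simply called the \emph{trace} and is denoted by $Tu(x)$. We call $\ell$ the \emph{capacitary trace} of $u$ at $x$ if
\[
\lim_{r\to0}\frac1{h(\Om\cap B(x,r))}\int_{\Om\cap B(x,r)}|u-\ell|\,dh=0.
\]
\end{definition}

\begin{definition}
A point $x\in\overline\Om$ is a \emph{boxing point}, with constants $C_0\ge1$ and $0<r_0\le1/5$, if
\begin{equation}\label{eq:box}
h(E)\le C_0\big(P(E,\Om)+\mu(E)\big)\quad\text{for all measurable }E\subset\Om\cap B(x,r_0).
\end{equation}
The \emph{zero-one law} holds on $A\subset\bdy$ if, for every $E\subset\Om$ with $\chi_E\in\BV(\Om)$, the ratio $\mu(E\cap B(x,r))/\mu(\Om\cap B(x,r))$ tends to $0$ or to $1$ as $r\to0$, for $\cH$-a.e.\ $x\in A$.
\end{definition}

Every point of $\overline\Om\cap B(x,r_0/2)$ is then a boxing point with constants $C_0$ and $r_0/2$. Hence a compact set of boxing points admits common constants.

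\begin{theorem}\label{thm:main}
Consider the following statements about an open set $\Om$.
\begin{enumerate}
\item[(1)] Every $u\in\BV(\Om)$ has a capacitary trace at $\cH$-a.e.\ $x\in\bdy$.
\item[(2)] $\cH$-a.e.\ $x\in\bdy$ is a boxing point, and the restrictions of functions in $\Lip_c(X)$ are dense in $N^{1,1}(\Om)$.
\item[(3)] $\cH$-a.e.\ $x\in\bdy$ is a boxing point, and the zero-one law holds on $\bdy$.
\item[(4)] Every $u\in\BV(\Om)$ has an $L^{Q/(Q-1)}$-trace at $\cH$-a.e.\ $x\in\bdy$.
\end{enumerate}
Statements (1) and (2) are equivalent, and they imply (3) and (4). If $\cH(\{x\})<\infty$ for all $x\in\bdy$, then (1), (2) and (3) are equivalent.

If $\mu$ is Ahlfors $Q$-regular, then all four statements are equivalent. In that case $x\in\bdy$ is a boxing point if and only if, for some $C_0,r_0>0$,
\begin{equation}\label{eq:iso}
\mu(E)^{(Q-1)/Q}\le C_0\,P(E,\Om)\quad\text{for all measurable }E\subset\Om\cap B(x,r_0).
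\end{equation}
\end{theorem}

We first draw some consequences of \eqref{eq:box}. Let $x$ be a boxing point, let $2r\le r_0$, and let $\eta$ be a cutoff function of $B_r=B(x,r)$. Apply \eqref{eq:box} to the superlevel sets of $\eta|v|$. The coarea formula and \eqref{eq:leibniz} give
\begin{equation}\label{eq:boxf}
\int_{\Om\cap B_r}|v|\,dh\le2C_0\Big(\Vert Dv\Vert(\Om\cap B_{2r})+\frac1r\int_{\Om\cap B_{2r}}|v|\,d\mu\Big).
\end{equation}
For measurable $E\subset\Om$ we write
\[
\theta_E(x,r)=\frac{h(E\cap B(x,r))}{\omega(x,r)},\qquad p_E(x,r)=\frac{P(E,\Om\cap B(x,r))}{\omega(x,r)}.
\]

\begin{lemma}\label{lem:decay}
There is $\delta_0=\delta_0(C_0)\in(0,c_0)$ with the following property. Let $x$ be a boxing point with constants $C_0,r_0$, and let $\delta\le\delta_0$ and $2r\le r_0$. If $\theta_E(x,2r)\le\delta$ and $p_E(x,2r)\le\delta^2$, then $\theta_E(x,r)\le\delta$.
\end{lemma}

\begin{proof}
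By Lemma \ref{lem:content}, $\mu(E\cap B_{2r})/r\le C\delta^\sigma h(E\cap B_{2r})$. So \eqref{eq:boxf} with $v=\chi_E$ gives $\theta_E(x,r)\le CC_0(\delta^2+\delta^{1+\sigma})$, which is at most $\delta$ when $\delta$ is small.
\end{proof}

\begin{lemma}\label{lem:thick}
Let $x\in\bdy$ be a boxing point with constants $C_0,r_0$. There is $c_1=c_1(C_0)>0$ such that for $r\le r_0/2$,
\begin{equation}\label{eq:thick}
h(\Om\cap B_r)\ge c_1\omega(x,r)\qquad\text{and}\qquad\mu(\Om\cap B_r)\ge c_1r\,\omega(x,r).
\end{equation}
A capacitary trace at $x$ is also an $L^{Q^*}$-trace.
\end{lemma}

\begin{proof}
Choose $y\in\Om\cap B(x,r/2)$. It is a boxing point with constants $C_0$ and $r_0/2$. By Lemma \ref{lem:content}, $\theta_\Om(y,s)\ge c$ for all small $s$. Since $p_\Om=0$, repeated use of Lemma \ref{lem:decay} shows that $\theta_\Om(y,r/2)>\min\{\delta_0,c/2\}$. This proves the first inequality. The second follows from the first and \eqref{eq:boxf} with $v=1$, both used at radius $r/2$.

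Next we claim that every measurable $E\subset\Om\cap B_r$ satisfies
\[
\Big(\frac{\mu(E)}{\mu(\Om\cap B_r)}\Big)^{1/Q^*}\le C(C_0)\,\frac{h(E)}{\omega(x,r)}.
\]
This is trivial if $h(E)\ge c_0\,\omega(x,r)$. Otherwise Lemma \ref{lem:content} bounds the left side by
\[
C\Big(\frac{\mu(B_r)}{\mu(\Om\cap B_r)}\Big)^{1/Q^*}\frac{r\,h(E)}{\mu(B_r)}\le C\frac{r\,h(E)}{\mu(\Om\cap B_r)},
\]
and \eqref{eq:thick} applies. Now use the claim for the superlevel sets of $|u-\ell|$, together with Minkowski's inequality $\Vert v\Vert_{L^q}\le\int_0^\infty\mu(\{|v|>t\})^{1/q}\,dt$ and the bound $h(\Om\cap B_r)\le\omega(x,r)$.
\end{proof}

\begin{lemma}\label{lem:iso}
If $\mu$ is Ahlfors $Q$-regular, then $x\in\bdy$ is a boxing point if and only if \eqref{eq:iso} holds for some $C_0,r_0$.
\end{lemma}

\begin{proof}
Ahlfors regularity gives $\mu(E)^{1/Q^*}\le Ch(E)$. So \eqref{eq:box} implies \eqref{eq:iso}, because the term $\mu(E)$ can be absorbed after shrinking $r_0$.

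Conversely, assume \eqref{eq:iso} with $r_0\le1/5$, and put $R=r_0/2$. Let $E\subset\Om\cap B(x,r_1)$ have finite perimeter in $\Om$, where $r_1\le R$ will be chosen below. For a density point $y\in E$, set $a(r)=\mu(E\cap B(y,r))/r^Q$. The argument for \eqref{eq:boxf} gives
\[
a(r)^{1/Q^*}\le C_1\big(r^{1-Q}P(E,\Om\cap B(y,2r))+a(2r)\big),\qquad 2r\le R,
\]
with $C_1=CC_0$. Fix $\delta>0$ smaller than the lower Ahlfors constant and such that $2C_1\delta\le\delta^{1/Q^*}$. Choose $r_1$ with $\mu(B(x,r_1))\le\delta R^Q$, so that $a(R)\le\delta$. There is a largest $r$ of the form $2^{-k}R$ with $a(r)>\delta$. For this $r$ we have $a(2r)\le\delta$, and so $P(E,\Om\cap B(y,2r))\ge\delta r^{Q-1}$. By Lemma \ref{lem:measure}, $h(E)\le CP(E,\Om)/\delta$.
\end{proof}

The next proposition is the key to the necessity in Theorem \ref{thm:main}. Its difficulty is that $\cH(\bdy)$ may be infinite, so that cutting a function off along a cover of $\bdy$ may cost an unbounded amount of variation.

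\begin{proposition}\label{prop:density}
Suppose that $\cH$-a.e.\ $x\in\bdy$ is a boxing point. Suppose also that every bounded $E\subset\Om$ with $P(E,\Om)<\infty$ satisfies
\begin{equation}\label{eq:star}
\liminf_{r\to0}\,\min\{\theta_E(x,r),\theta_{\Om\setminus E}(x,r)\}=0\quad\text{for $\cH$-a.e.\ }x\in\bdy.
\end{equation}
Then $\Lip_c(X)$ is dense in $N^{1,1}(\Om)$.
\end{proposition}

\begin{proof}
For $u\in L^1(\Om)$, let $\mathcal V(u)$ be the infimum of $\liminf_j\int_\Om g_{f_j}\,d\mu$ over all $f_j\in\Lip_c(X)$ converging to $u$ in $L^1(\Om)$. The functional $\mathcal V$ is sublinear and lower semicontinuous in $L^1(\Om)$. In Steps 1--4 we show that
\begin{equation}\label{eq:V}
\mathcal V(\chi_E)\le P(E,\Om)
\end{equation}
for every bounded $E\subset\Om$ with $P(E,\Om)<\infty$. Put $F=\Om\setminus E$ and fix $\eps>0$.

Take functions $u_j$ for $\chi_E$ as in (F2), truncate them to $[0,1]$, and multiply them by a fixed $\kappa\in\Lip_c(X)$ with $\chi_E\le\kappa\le1$. We still have $u_j\to\chi_E$ in $L^1(\Om)$ and $\limsup_j\int_\Om g_{u_j}\,d\mu\le P(E,\Om)$. Let $\Gamma$ be the intersection of $\bdy$ with the support of $\kappa$.

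\medskip\noindent\textbf{Step 1: Removing a small set.}
Cover the points of $\Gamma$ that are not boxing points or that violate \eqref{eq:star} by balls $B_i$ of radii $r_i\le1$ with $\sum_i\mu(B_i)/r_i<\eps$. The rest of $\Gamma$ is a compact set of boxing points, so it has common constants $C_0,r_0$. Fix $\delta\le\delta_0$ with $2\delta<c_1$. A further smallness condition on $\delta$, depending only on $C_0$, is imposed in Step 3.

Apply Lemma \ref{lem:measure} to the restriction of $P(E,\cdot)$ to $N_\rho$. If $\rho\le r_0/2$ is small enough, the set of $x\in\bdy$ with $p_E(x,r)>\delta^2$ for some $r\le\rho$ has $\cH_1$-content less than $\eps$. We add a cover of this set to the family $\{B_i\}$, so that now $\sum_i\mu(B_i)/r_i<2\eps$. The set $K=\Gamma\setminus\bigcup_iB_i$ is compact, and
\begin{equation}\label{eq:psmall}
p_E(x,r)=p_F(x,r)\le\delta^2\qquad\text{for }x\in K,\ r\le\rho.
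\end{equation}

\noindent\textbf{Step 2: Splitting $K$.}
Let $\mathcal D=\{2^{-k}\rho:k\ge0\}$. Let $K_0$ be the set of $x\in K$ with $\theta_E(x,r)\le\delta$ for some $r\in\mathcal D$. By \eqref{eq:psmall} and Lemma \ref{lem:decay}, the inequality then holds for all smaller $r\in\mathcal D$. Define $K_1$ in the same way with $F$ in place of $E$. The two sets are disjoint, since $\theta_E+\theta_F\ge\theta_\Om\ge c_1>2\delta$ by Lemma \ref{lem:thick}.

If $d(x,y)<s/2$ and $s/4<r\le s/2$, then $\theta_E(y,r)\le C\theta_E(x,s)$, and likewise for $F$. By \eqref{eq:star}, each $x\in K$ therefore has a relative neighborhood in $K$ that lies in $K_0$ or in $K_1$, with a single radius $r\in\mathcal D$ serving the whole neighborhood. It follows that $K_0$ and $K_1$ are compact and partition $K$. It also follows that for some $\rho_1\in\mathcal D$,
\[
\theta_E(\cdot,r)\le\delta\ \text{ on }K_0,\qquad\theta_F(\cdot,r)\le\delta\ \text{ on }K_1,\qquad\text{for all }r\in\mathcal D,\ r\le\rho_1.
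\]

\noindent\textbf{Step 3: $E$ is thin near $K_0$.}
Let $V_i(r)=\{y\in\Om:\dist(y,K_i)<r\}$ and
\[
a_0(r)=\frac{\mu(E\cap V_0(r))}r,\qquad a_1(r)=\frac{\mu(F\cap V_1(r))}r.
\]
Let $r\in\mathcal D$ with $4r\le\rho_1$, and let $\{x_k\}$ be a maximal $r$-separated subset of $K_0$. Lemma \ref{lem:content} and \eqref{eq:boxf} give
\begin{align*}
\frac{\mu(E\cap B(x_k,2r))}r&\le C\delta^\sigma h(E\cap B(x_k,2r))\\
&\le CC_0\delta^\sigma\Big(P(E,\Om\cap B(x_k,4r))+\frac{\mu(E\cap B(x_k,4r))}r\Big).
\end{align*}
The balls $B(x_k,2r)$ cover $V_0(r)$, and the balls $B(x_k,4r)$ have bounded overlap. Summing over $k$, we get
\[
a_0(r)\le CC_0\delta^\sigma\big(P(E,N_{4r})+a_0(4r)\big).
\]
We require that $CC_0\delta^\sigma\le1/2$. Since $a_0(\rho_1)<\infty$ and $P(E,N_{4r})\to0$, it follows that $a_0(4^{-k}\rho_1)\to0$. The same holds for $a_1$. Fix $r\le1$ with $a_0(r)+a_1(r)<\eps$ and $2r<\dist(K_0,K_1)$.

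\medskip\noindent\textbf{Step 4: The approximation.}
For $i=0,1$, let $\psi_i:X\to[0,1]$ be $2/r$-Lipschitz, equal to $1$ where $\dist(\cdot,K_i)\le r/2$ and equal to $0$ where $\dist(\cdot,K_i)\ge r$. If $K_i$ is empty, take $\psi_i=0$. The compact set $\{x\in\Gamma:\dist(x,K)\ge r/2\}$ is covered by finitely many of the balls from Step 1. The maximum $\eta$ of their cutoff functions is Lipschitz, and $\int_X(\eta+g_\eta)\,d\mu\le C\eps$. Define
\[
f_j=(1-\eta)\big(u_j-\psi_0u_j+\psi_1(1-u_j)\big).
\]
Near each point of $\Gamma$ one of the two factors is constant and the product is Lipschitz. Near each point of $\bdy\setminus\Gamma$ we have $u_j=0$. So every point of $\overline\Om$ has a neighborhood $W$ such that $f_j$ is Lipschitz on $W\cap\Om$. As $f_j$ is bounded and has bounded support, compactness shows that it is Lipschitz on $\Om$. Hence it extends to a function in $\Lip_c(X)$.

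Put $w_j=u_j\chi_{V_0(r)}+(1-u_j)\chi_{V_1(r)}$. The second factor of $f_j$ equals $(1-\psi_0)u_j$ on $V_0(r)$ and $1-(1-\psi_1)(1-u_j)$ on $V_1(r)$. Therefore
\[
g_{f_j}\le g_\eta+g_{u_j}+\frac2r\,w_j,\qquad|f_j-\chi_E|\le\eta+|u_j-\chi_E|+w_j.
\]
Moreover $\int_\Om w_j\,d\mu\to r(a_0(r)+a_1(r))<r\eps$. For large $j$ we thus have $\Vert f_j-\chi_E\Vert_{L^1(\Om)}\le C\eps$ and $\int_\Om g_{f_j}\,d\mu\le P(E,\Om)+C\eps$, where $C$ depends only on $X$. Letting $\eps\to0$ proves \eqref{eq:V}.

\medskip\noindent\textbf{Step 5: Conclusion.}
By (F2), truncation and cutting off, it suffices to approximate a locally Lipschitz $u\in N^{1,1}(\Om)$ with bounded support and $0\le u\le1$. Given $n$, choose $t_k\in(k/n,(k+1)/n)$ for $0\le k<n$ such that $P(\{u>t_k\},\Om)$ does not exceed the mean of $P(\{u>t\},\Om)$ over this interval. The functions $n^{-1}\sum_k\chi_{\{u>t_k\}}$ converge to $u$ in $L^1(\Om)$. By \eqref{eq:V} and the coarea formula, $\mathcal V(u)\le\Vert Du\Vert(\Om)$. So there are $f_j\in\Lip_c(X)$ that converge to $u$ in $L^1(\Om)$ and satisfy \eqref{eq:layer}.

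Let $\zeta_\rho:X\to[0,1]$ be $2/\rho$-Lipschitz, equal to $1$ where $\dist(\cdot,\bdy)\le\rho/2$ and equal to $0$ where $\dist(\cdot,\bdy)\ge\rho$. The function $u-\zeta_\rho(u-f_j)$ equals $f_j$ on $N_{\rho/2}$. As in Step 4, it extends to a function in $\Lip_c(X)$. Finally,
\[
\limsup_{j\to\infty}\Vert\zeta_\rho(u-f_j)\Vert_{N^{1,1}(\Om)}\le\int_{N_\rho}g_u\,d\mu+\Vert Du\Vert(N_\rho),
\]
and the right side tends to $0$ as $\rho\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{(2) implies (1).}
Let $u\in\BV(\Om)$. By (F2) and the density assumption, there are $f_j\in\Lip_c(X)$ that converge to $u$ in $L^1(\Om)$ and satisfy \eqref{eq:layer}. With $\zeta_\rho$ as above, \eqref{eq:leibniz} gives
\[
\limsup_{j\to\infty}\Vert\zeta_\rho(u-f_j)\Vert_{\BV(\Om)}\le2\Vert Du\Vert(N_\rho).
\]
Hence for each $k$ there are $\varphi_k\in\Lip_c(X)$ and $w_k\in\BV(\Om)$ such that $u-\varphi_k=w_k$ near $\bdy$ and $\Vert w_k\Vert_{\BV(\Om)}\le4^{-k}$.

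Fix a boxing point $x_0\in\bdy$ with constants $C_0,r_0$. For $x\in\bdy\cap B(x_0,r_0/4)$ put
\[
M_x(v)=\limsup_{r\to0}\frac1{\omega(x,r)}\int_{\Om\cap B(x,r)}|v|\,dh.
\]
By \eqref{eq:boxf}, the integral of $|w_k|$ over $\Om\cap B(x_0,r_0/2)$ with respect to $h$ is at most $C(C_0,r_0)4^{-k}$. By Lemma \ref{lem:max}, the set of $x$ with $M_x(u-\varphi_k)>2^{-k}$ has $\cH_1$-content at most $C(C_0,r_0)2^{-k}$. So $\cH$-a.e.\ $x$ belongs to only finitely many of these sets.

For such $x$ and all large $k$, the continuity of $\varphi_k$ gives $M_x(u-\varphi_k(x))\le2^{1-k}$. By \eqref{eq:thick}, $c_1|\varphi_k(x)-\varphi_{k+1}(x)|\le6\cdot2^{-k}$. Thus $\varphi_k(x)$ converges to some $\ell\in\R$, and $M_x(u-\ell)=0$. By \eqref{eq:thick} again, $\ell$ is the capacitary trace. Countably many balls $B(x_0,r_0/4)$ cover the boxing points of $\bdy$, so (1) follows.

\medskip\noindent\textbf{(1) implies (2).}
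Let $Z$ be the set of points of $\bdy$ that are not boxing points, and suppose that it is nonempty. Choose a sequence $x_j\in Z$ in which each point of a countable dense subset of $Z$ occurs infinitely often. There are sets $E_j\subset\Om\cap B(x_j,2^{-j})$ with $h(E_j)>4^j\Vert\chi_{E_j}\Vert_{\BV(\Om)}>0$. The function
\begin{equation}\label{eq:bad}
u=\sum_j2^{-j}\frac{\chi_{E_j}}{\Vert\chi_{E_j}\Vert_{\BV(\Om)}}
\end{equation}
belongs to $\BV(\Om)$. Every ball $B$ centered in $Z$ contains $E_j$ for infinitely many $j$, so $\int_{\Om\cap B}u\,dh=\infty$. Hence $u$ has a capacitary trace at no point of $Z$, and $\cH(Z)=0$.

If $\chi_E$ has the capacitary trace $\ell$ at $x$, then $|1-\ell|\,\theta_E(x,r)$ and $|\ell|\,\theta_{\Om\setminus E}(x,r)$ tend to $0$. So \eqref{eq:star} holds, and Proposition \ref{prop:density} gives (2).

\medskip\noindent\textbf{(1) implies (3) and (4).}
We have just seen that $\cH$-a.e.\ boundary point is a boxing point, so (4) follows from Lemma \ref{lem:thick}. Applying (4) to characteristic functions gives the zero-one law.

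\medskip\noindent\textbf{(3) implies (2) if $\cH(\{x\})<\infty$ for all $x\in\bdy$.}
For $x\in\bdy$ we then have $\liminf_{s\to0}\mu(B_s)/s<\infty$. We claim that there are $C_x<\infty$ and $s_k\to0$ with $\mu(B_{s_k})/s_k\le C_x\,\omega(x,s_k)$. This is clear if $\omega(x,\cdot)$ is bounded away from zero. Otherwise choose $s_k\in[1/k,1]$ with
\[
\mu(B_{s_k})/s_k\le2\omega(x,1/k)\le2\omega(x,s_k).
\]
Then $s_k\to0$, because $\omega(x,1/k)\to0$.

Let $E\subset\Om$ be bounded with $P(E,\Om)<\infty$. By Lemma \ref{lem:measure} and (3), $\cH$-a.e.\ $x\in\bdy$ is a boxing point at which $p_E(x,r)\to0$ and one of the sets $E$, $\Om\setminus E$ has density zero. If that set is $E$, then \eqref{eq:boxf} gives
\[
\theta_E(x,s_k/2)\le CC_0\Big(p_E(x,s_k)+C_x\frac{\mu(E\cap B_{s_k})}{\mu(B_{s_k})}\Big)\to0.
\]
The other case is the same. So \eqref{eq:star} holds, and Proposition \ref{prop:density} applies.

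\medskip\noindent\textbf{The Ahlfors regular case.}
Here $\cH(\{x\})=0$ for all $x$, so by Lemma \ref{lem:iso} it remains to derive \eqref{eq:iso} at $\cH$-a.e.\ boundary point from (4). Let $Z$ be the set where \eqref{eq:iso} fails for all $C_0,r_0$. At such a point it also fails with $P(E,\Om)+\mu(E)$ on the right, since $\mu(E)$ could be absorbed in small balls. Repeat the construction \eqref{eq:bad} with $\mu(E_j)^{1/Q^*}$ in place of $h(E_j)$. This gives $u\in\BV(\Om)$ that is not in $L^{Q^*}(\Om\cap B)$ for any ball $B$ centered in $Z$. By (4), $\cH(Z)=0$.
\end{proof}

\begin{remark}\label{rem:intrinsic}
The proof uses the Poincar\'e inequality of $X$ only through (F1) and (F2) for open subsets of $\Om$. These facts are unchanged if $X$ is replaced by $\overline\Om$, equipped with the zero extension of $\mu|_\Om$. So whenever $\mu$ is doubling on $\Om$, Theorem \ref{thm:main} also holds for the intrinsic content and the intrinsic measure $\overline\cH$ used in \cite{LS}, with $Q$ taken from \eqref{eq:Q} in $\overline\Om$. No Poincar\'e inequality in $\Om$ is needed for this.
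\end{remark}

\section{Some examples}

We first check that Theorem \ref{thm:main} contains the trace theorem of \cite{LS}.

\begin{example}
Suppose that $\Om$ is bounded and doubling, and supports a $(1,1)$-Poincar\'e inequality. Then Lipschitz functions are dense in $N^{1,1}(\Om)$ by \cite[Theorem 5.1]{BB}. The proof of \eqref{eq:boxX}, carried out in $\Om$, gives the boxing inequality for the intrinsic content. By Remark \ref{rem:intrinsic}, traces exist $\overline\cH$-a.e.

Suppose in addition that $\mu(\Om\cap B(x,r))\ge c\mu(B(x,r))$ for $\cH$-a.e.\ $x\in\bdy$ and all $r$ below the diameter of $\Om$. A ball $B$ centered in $\Om$ with $\cH(\bdy\cap B)=0$ satisfies $P(\Om,B)=0$, and hence $\mu(\lambda^{-1}B\setminus\Om)=0$. So the density bound extends, with another constant, to all small balls centered in $\overline\Om$. The intrinsic boxing inequality then gives \eqref{eq:box} at every boundary point, and statement (2) holds.
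\end{example}

Koskela and Zhang \cite{KZ} proved that $C^\infty(\R^2)$ is dense in $W^{1,1}(\Om)$ for every planar Jordan domain. Bounded planar John domains satisfy $\Vert u\Vert_{L^2(\Om)}\le C\Vert u\Vert_{\BV(\Om)}$, see \cite{Boj}. Theorem \ref{thm:main} therefore gives the following result, in which the size of the boundary plays no role.

\begin{corollary}\label{cor:jordan}
Let $\Om\subset\R^2$ be a Jordan domain. Every $u\in\BV(\Om)$ has an $L^2$-trace at $\cH$-a.e.\ boundary point if and only if \eqref{eq:iso} holds at $\cH$-a.e.\ boundary point. In particular, this is the case for every Jordan domain that is a John domain.
\end{corollary}

\begin{example}\label{ex:spikes}
Let $\Lambda\subset[0,1]$ be a Cantor set of positive length, with bounded gaps $I_1,I_2,\dots$. Over the middle of $I_j$, let the graph of $\phi$ be an isosceles spike of height $|I_j|/4$ and base $|I_j|/(4j)$. Let $\phi=0$ elsewhere. Consider the Jordan domains
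\[
\Om_\pm=\{(x_1,x_2):-1<x_1<2,\ \pm\phi(x_1)<x_2<2\}.
\]
The domain $\Om_+$ is a John domain. From a point over a gap, one moves diagonally upward and away from the spike until one is above $\Lambda$, and then uses that $\phi\le\dist(\cdot,\Lambda)$. So Corollary \ref{cor:jordan} applies. However, the two feet of the $j$th spike are at distance $|I_j|/(4j)$, while a curve joining them in $\overline{\Om_+}$ has length at least $|I_j|/2$. A doubling space with a Poincar\'e inequality has a quasiconvex completion. Hence no such space agrees with $\Om_+$ near a point of $\Lambda\times\{0\}$, and the hypotheses of \cite[Theorem 3.4, Corollary 4.3]{LS} and \cite[Theorem 1.1]{L} fail.

In $\Om_-$, the $j$th spike $E_j$ has $\mu(E_j)^{1/2}/P(E_j,\Om_-)$ comparable to $\sqrt j$. So Lipschitz functions are dense, but no point of $\Lambda\times\{0\}$ is a boxing point. In the slit disk, every boundary point is a boxing point but Lipschitz functions are not dense. Thus neither condition in (2) can be omitted.
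\end{example}

\section{$L^1$ estimates for traces}

The next theorem removes the Poincar\'e inequality from \cite[Theorem 5.5]{LS}, and removes the lower regularity of the boundary from the identification of the trace space in \cite{MSS}. The necessity of \eqref{eq:upper} was observed in \cite[Proposition 5.4]{LS}.

\begin{theorem}\label{thm:L1}
For a bounded open set $\Om$, the following are equivalent.
\begin{enumerate}
\item[(1)] Every $u\in\BV(\Om)$ has a trace at $\cH$-a.e.\ $x\in\bdy$, and $Tu\in L^1(\bdy,\cH)$.
\item[(2)] Every $x\in\bdy$ is a boxing point, $\Lip_c(X)$ is dense in $N^{1,1}(\Om)$, and for some $C_{\bdy}>0$,
\begin{equation}\label{eq:upper}
\cH(\bdy\cap B(x,r))\le C_{\bdy}\frac{\mu(B(x,r))}r\qquad\text{for }x\in\bdy,\ 0<r\le1.
\end{equation}
\item[(3)] The trace is a bounded linear operator $\BV(\Om)\to L^1(\bdy,\cH)$, and it maps $N^{1,1}(\Om)$ onto $L^1(\bdy,\cH)$.
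\end{enumerate}
\end{theorem}

\begin{proof}
Constants in this proof may depend on $\Om$. Clearly (3) implies (1).

\medskip\noindent\textbf{(1) implies (2).}
If $T$ were unbounded, there would be $u_j\ge0$ with $\Vert u_j\Vert_{\BV(\Om)}\le2^{-j}$ and $\int_{\bdy}Tu_j\,d\cH\ge j$. Then the trace of $\sum_ju_j$ would not be integrable. So $T$ is bounded. Testing it on constants and on cutoff functions gives $\cH(\bdy)<\infty$ and \eqref{eq:upper}.

Let $E\subset\Om$ with $P(E,\Om)<\infty$. Since $\cH(\bdy)<\infty$, we have $P(E,X)<\infty$ by \cite[Proposition 6.3]{KKST2}. By \cite{A,AMP}, $P(E,\cdot)$ is then at most $C_d$ times the restriction of $\cH$ to the measure theoretic boundary $\partial^*E\subset\overline\Om$. The trace of $\chi_E$ takes only the values $0$ and $1$, and a point where it is $0$ is not in $\partial^*E$. Hence
\begin{equation}\label{eq:zeroext}
P(E,X)\le P(E,\Om)+C_d\int_{\bdy}T\chi_E\,d\cH\le C\Vert\chi_E\Vert_{\BV(\Om)}.
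\end{equation}
By \eqref{eq:boxX}, every boundary point is a boxing point. The zero-one law holds by assumption, and $\cH(\{x\})<\infty$ on $\bdy$. So Theorem \ref{thm:main} gives the density of $\Lip_c(X)$.

\medskip\noindent\textbf{(2) implies (3).}
Let $u\in\BV(\Om)$. By Theorem \ref{thm:main}, it has capacitary traces $\cH$-a.e. The proof shows that $Tu$ is an $\cH$-a.e.\ limit of Lipschitz functions, so it is measurable. By compactness, the points of $\bdy$ have common constants $C_0,r_0$. Put $E_t=N_{r_0/4}\cap\{|u|>t\}$. Finitely many applications of \eqref{eq:boxf} give
\[
\int_0^\infty h(E_t)\,dt\le C\Vert u\Vert_{\BV(\Om)}.
\]
If the capacitary trace at $x$ has absolute value greater than $t$, then $\theta_{\Om\setminus E_t}(x,r)\to0$. By \eqref{eq:thick}, $\theta_{E_t}(x,r)>c_1/2$ for small $r$. Lemma \ref{lem:max}, applied to $\chi_{E_t}$, gives $\cH_1(\{|Tu|>t\})\le Ch(E_t)$. By \eqref{eq:upper} and doubling, $\cH\le C\cH_1$ on subsets of $\bdy$. Integrating in $t$ shows that $T$ is bounded.

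For surjectivity, note that $\cH(\bdy)<\infty$. Let $\varphi\in\Lip_c(X)$ be $L$-Lipschitz and let $0<\delta<1$. Partition $\bdy$ into Borel sets $A_1,\dots,A_n$ of diameter less than $\delta$. Cover each $A_k$ by balls $B_{k,i}$ of radii $r_{k,i}<\delta$ that meet $A_k$, with $\sum_i\mu(B_{k,i})/r_{k,i}\le\cH(A_k)+\delta/n$. Let $\eta$ be the maximum of the cutoff functions of a finite subcover of $\bdy$. Then $v=\eta\varphi$ is Lipschitz and $Tv=\varphi$ on $\bdy$. On $2B_{k,i}$ we have $|\varphi|\le\inf_{A_k}|\varphi|+4L\delta$. Therefore
\[
\Vert v\Vert_{N^{1,1}(X)}\le C\sum_k\Big(\inf_{A_k}|\varphi|+L\delta\Big)\Big(\cH(A_k)+\frac\delta n\Big)\le C\int_{\bdy}|\varphi|\,d\cH+o(1)
\]
as $\delta\to0$. Every $f\in L^1(\bdy,\cH)$ is a sum of Lipschitz functions $\varphi_j$ with $\sum_j\Vert\varphi_j\Vert_{L^1(\bdy)}<\infty$. We can choose the corresponding functions $v_j$ so that $u=\sum_jv_j$ converges in $N^{1,1}(X)$. Since $T$ is continuous, $Tu=f$.
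\end{proof}

In $\R^n$, the density of Lipschitz functions can be replaced here by a geometric condition. A similar unrectifiability condition appears in the study of $W^{1,1}$-extension domains in \cite{GR}.

\begin{corollary}
Let $\Om\subset\R^n$, $n\ge2$, be bounded and open. The statements of Theorem \ref{thm:L1} hold if and only if
\begin{enumerate}
\item[(a)] $\BV(\Om)$ embeds continuously into $L^{n/(n-1)}(\Om)$,
\item[(b)] the upper bound \eqref{eq:upper} holds, and
\item[(c)] the set of points of $\bdy$ at which $\Om$ has Lebesgue density $1$ is purely $(n-1)$-unrectifiable.
\end{enumerate}
\end{corollary}

\begin{proof}
The statements of Theorem \ref{thm:L1} imply (b), and they imply (a) by \eqref{eq:zeroext}, the isoperimetric inequality and the coarea formula. Conversely, (a) and Lemma \ref{lem:iso} show that every boundary point is a boxing point. By Theorem \ref{thm:main}, it remains to show that under (a) and (b), condition (c) is equivalent to the zero-one law.

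Let $E\subset\Om$ with $P(E,\Om)<\infty$. By (b), both $E$ and $\Om\setminus E$ have finite perimeter in $\R^n$. So each has density $0$, $1/2$ or $1$ at $\cH$-a.e.\ point, and its points of density $1/2$ form a countably rectifiable set \cite[Theorems 3.59 and 3.61]{AFP}. By \eqref{eq:thick}, $\Om$ has positive lower density on $\bdy$. Up to a null set, the zero-one law can therefore fail only where both densities equal $1/2$. Under (c) these points form a null set.

If (c) fails, some $C^1$ graph meets the set in (c) in positive measure. Let $E$ be the part of $\Om$ below the graph. Then $\chi_E\in\BV(\Om)$, and $E$ has relative density $1/2$ on that intersection.
\end{proof}

\section{Traces with subcritical exponents}

We now consider $L^q$-traces for an arbitrary exponent, on an arbitrary part $A$ of the boundary. The first result says that convergence has to be checked only for sets.

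\begin{proposition}\label{prop:soft}
Let $1\le q<\infty$ and $A\subset\bdy$. Every $u\in\BV(\Om)$ has an $L^q$-trace at $\cH$-a.e.\ $x\in A$ if and only if the zero-one law holds on $A$ and every $u\in\BV(\Om)$ satisfies
\begin{equation}\label{eq:finite}
\limsup_{r\to0}\fint_{\Om\cap B(x,r)}|u|^q\,d\mu<\infty\qquad\text{for $\cH$-a.e.\ }x\in A.
\end{equation}
\end{proposition}

\begin{proof}
Necessity is clear. For sufficiency we may assume that $u\ge0$. Apply the zero-one law to $\{u>t\}$ for a countable dense set of levels $t>0$ with finite perimeter. For $\cH$-a.e.\ $x\in A$ we obtain $\ell\in[0,\infty]$ such that $\{u>t\}$ has relative density $1$ at $x$ for $t<\ell$ and relative density $0$ for $t>\ell$. By \eqref{eq:finite}, $\ell<\infty$. So $\ell$ is the $L^q$-trace of $\min\{u,M\}$ for every $M>\ell$.

By the coarea formula there are $t_k\uparrow\infty$ with $\Vert(u-t_k)_+\Vert_{\BV(\Om)}\le2^{-k}$. Then $v=\sum_k(u-t_k)_+$ is in $\BV(\Om)$, and $u\le2v/k$ on $\{u>2t_k\}$. Hence
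\[
\fint_{\Om\cap B(x,r)}u^q\chi_{\{u>2t_k\}}\,d\mu\le\Big(\frac2k\Big)^q\fint_{\Om\cap B(x,r)}v^q\,d\mu.
\]
Apply \eqref{eq:finite} to $v$, and let $r\to0$ and then $k\to\infty$.
\end{proof}

For $q>1$, condition \eqref{eq:finite} follows from an isoperimetric inequality in balls centered at a single point. We say that $x\in\bdy$ is a \emph{$q$-isoperimetric point} if there are $C_0,r_0>0$ such that
\begin{equation}\label{eq:Iq}
\Big(\frac{\mu(E)}{\mu(B(x,r))}\Big)^{1/q}\le C_0\,\frac{r\,P(E,\Om)}{\mu(B(x,r))}
\end{equation}
for all $r\le r_0$ and all measurable $E\subset\Om\cap B(x,r)$.

\begin{theorem}\label{thm:sub}
Let $1<q<\infty$ and $A\subset\bdy$. Suppose that the zero-one law holds on $A$ and that $\cH$-a.e.\ $x\in A$ is a $q$-isoperimetric point. Then every $u\in\BV(\Om)$ has an $L^q$-trace at $\cH$-a.e.\ $x\in A$.

The converse holds if there is a finite Borel measure $\nu$ on $X$ such that
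\begin{equation}\label{eq:nu}
\liminf_{r\to0}\frac{r\,\nu(B(x,r))}{\mu(B(x,r))}>0\qquad\text{for $\cH$-a.e.\ }x\in A.
\end{equation}
\end{theorem}

Such a measure exists if $A$ is a countably $(n-1)$-rectifiable subset of $\R^n$, or if $\bdy$ is bounded and Ahlfors regular of codimension $1$. It also exists if $P(\Om,X)<\infty$ and $A=\partial^*\Om$, since then $\nu=P(\Om,\cdot)$ works by \cite{A}. The first part of the theorem contains \cite[Theorem 1.1(1)]{L}. Indeed, at a point of positive lower density, local doubling and Poincar\'e assumptions on $\Om$ give \eqref{eq:Iq} for some $q>1$ by the Sobolev inequality. They also give the zero-one law, by the relative isoperimetric inequality and Lemma \ref{lem:measure}.

\begin{proof}
\textbf{Sufficiency.} By Proposition \ref{prop:soft}, it is enough to prove \eqref{eq:finite} for $u\ge0$, on a bounded set $A'$ of points that satisfy \eqref{eq:Iq} with the same constants $C_0$ and $r_0\le1/5$.

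Let $x\in A'$ and $r\le r_0$, and put $m(s)=\mu(\Om\cap B_s)$. Apply \eqref{eq:Iq} to the superlevel sets of a $1/\tau$-Lipschitz function that equals $1$ on $B_s$ and $0$ outside $B_{s+\tau}$, and let $\tau\to0$. This gives
\[
m(s)^{1/q}\le C_0\,r\,\mu(B_r)^{1/q-1}m'(s)\qquad\text{for a.e.\ }s<r.
\]
Since $m$ is positive and nondecreasing, integration yields
\begin{equation}\label{eq:lowdens}
\mu(\Om\cap B_r)\ge c(C_0,q)\,\mu(B_r).
\end{equation}
For $v\in\BV(\Om)$ and $2r\le r_0$, the argument for \eqref{eq:boxf} and Minkowski's inequality give
\begin{equation}\label{eq:Iqf}
\Big(\frac1{\mu(B_r)}\int_{\Om\cap B_r}|v|^q\,d\mu\Big)^{1/q}\le\frac{C_1}{\mu(B_{2r})}\Big(r\Vert Dv\Vert(\Om\cap B_{2r})+\int_{\Om\cap B_{2r}}|v|\,d\mu\Big),
\end{equation}
where $C_1=CC_0$. Fix $\delta>0$ with $2C_1\delta^{1-1/q}\le1$. Let $t$ be so large that $E_t=\{u>t\}$ satisfies $\mu(E_t)\le\delta\mu(B(x,r_0))$ for all $x\in A'$. Let $Z_t$ be the set of $x\in A'$ with $rP(E_t,\Om\cap B_r)>\delta\mu(B_r)$ for some $r\le r_0$. By Lemma \ref{lem:measure}, $\cH_1(Z_t)\le CP(E_t,\Om)/\delta$.

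Let $x\in A'\setminus Z_t$. By \eqref{eq:Iqf} with $v=\chi_{E_t}$ and induction, $\mu(E_t\cap B_r)\le\delta\mu(B_r)$ for all $r=2^{-k}r_0$. Now take $v=(u-t)_+$, and denote the left side of \eqref{eq:Iqf} by $a(r)$. Then $a(r_0/2)<\infty$, and for $r=2^{-k}r_0$ H\"older's inequality gives
\[
a(r)\le C_1\frac{r\Vert Du\Vert(\Om\cap B_{2r})}{\mu(B_{2r})}+\frac12\,a(2r).
\]
By Lemma \ref{lem:measure}, the first term on the right tends to $0$ for $\cH$-a.e.\ $x$, and then $a(r)\to0$. With \eqref{eq:lowdens}, this proves \eqref{eq:finite} on $A'\setminus Z_t$. By the coarea formula, $P(E_t,\Om)\to0$ along a sequence $t\to\infty$. So \eqref{eq:finite} holds on $A'$.

\medskip\noindent\textbf{Necessity.} The zero-one law is clear. Suppose that the points of $A$ that are not $q$-isoperimetric have positive measure. By \eqref{eq:nu}, there are $k$ and a set $A'$ of such points with $\cH(A')>0$, such that $\mu(B(x,r))/r\le k\nu(B(x,r))$ for $x\in A'$ and $r\le1/k$. At these points \eqref{eq:Iq} also fails with $P(E,\Om)+\mu(E)$ in place of $P(E,\Om)$, since for small $r$ the added term could be absorbed.

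Fix $j$. Each point of $A'$ is the center of a ball $B$ of radius $r<2^{-j}/k$ that contains a set $E_B\subset\Om$ with
\[
\Big(\frac{\mu(E_B)}{\mu(B)}\Big)^{1/q}>4^j\,\frac{r\,\Vert\chi_{E_B}\Vert_{\BV(\Om)}}{\mu(B)}.
\]
The function $u_{j,B}=2^j(\mu(B)/\mu(E_B))^{1/q}\chi_{E_B}$ satisfies
\[
\Vert u_{j,B}\Vert_{\BV(\Om)}\le2^{-j}k\,\nu(B),\qquad\int_{\Om\cap B}u_{j,B}^q\,d\mu=2^{jq}\mu(B).
\]
Choose a disjoint family $\mathcal B_j$ of these balls such that the balls $5B$ cover $A'$. Then $u=\sum_j\sum_{B\in\mathcal B_j}u_{j,B}$ is in $\BV(\Om)$. If $x\in A'\cap5B$, where $B\in\mathcal B_j$ has radius $r$, then $\fint_{\Om\cap B(x,6r)}u^q\,d\mu\ge c\,2^{jq}$. So $u$ has an $L^q$-trace at no point of $A'$.
\end{proof}

Our last example shows that \eqref{eq:nu} cannot be dropped. It also shows that in the plane the exponent $Q/(Q-1)=2$ cannot be lowered in the implication from (4) to (2) in Theorem \ref{thm:main}.

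\begin{example}
Fix $1<q<2$. Choose numbers $a_k\ge1$ with $a_0=1$, $\liminf a_k=1$, $\limsup a_k=\infty$ and
\[
1/2\le a_{k+1}/a_k\le\min\{4/3,\,2^{2-q}\}.
\]
Put $\ell_k=4^{-k}a_k$. Then $\ell_k/8\le\ell_{k+1}\le\ell_k/3$, and $\ell_k^24^{kq}$ is nonincreasing. Let $K\subset[0,1]^2$ be the four-corner Cantor set whose $k$th generation consists of $4^k$ squares of side $\ell_k$. Let $\nu$ be the measure on $K$ that gives mass $4^{-k}$ to each of them. Since $a_k\ge1$ and $\liminf a_k=1$, the restriction of $\cH$ to $K$ is comparable to $\nu$.

For a square $S$ of generation $k$, let $D_S$ be the concentric open disk of radius $\ell_k/20$. The disks $3D_S$ are pairwise disjoint and miss $K$. Let $O_S$ be the closed annulus $\overline{2D_S}\setminus D_S$ with an open radial channel of width $4^{-k}/100$ removed. Set
\[
\Om=B(0,2)\setminus\Big(K\cup\bigcup_SO_S\Big).
\]
Since $P(D_S,\Om)\le C\ell_k/a_k$, no point of $K$ is a $q$-isoperimetric point or a boxing point. We show that nevertheless every $u\in\BV(\Om)$ has an $L^q$-trace $\cH$-a.e. Away from $K$ the boundary is locally Lipschitz, so we only consider points of $K$.

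Let $c_S$ be the mean of $u$ over $3D_S\setminus\overline{2D_S}$. Let $\tilde u=c_S$ on each $\overline{2D_S}$, and $\tilde u=u$ elsewhere. The trace and Poincar\'e inequalities on these annuli give $\tilde u\in\BV(B(0,2)\setminus K)$. The projections of $K$ on the axes have length zero. By slicing, $\tilde u\in\BV(B(0,2))$ and $\Vert D\tilde u\Vert(K)=0$. Hence $\tilde u$ has an $L^2$ Lebesgue point at $\cH$-a.e.\ $x\in K$, see \cite[Section 5.9]{EG}.

The Sobolev--Poincar\'e inequalities on $D_S$, on $3D_S\setminus\overline{2D_S}$, and on a rectangle of width $4^{-k}/100$ that runs through the channel into both of these sets give
\[
\int_{\Om\cap2D_S}|u-c_S|^q\,d\mu\le C\ell_k^2\big(4^k\Vert Du\Vert(\Om\cap3D_S)\big)^q.
\]
Given $x\in K$ and a small $r$, let $m$ be the largest integer with $r\le\ell_m/100$. Let $S_m(x)$ be the square of generation $m$ containing $x$. The ball $B(x,r)$ meets $2D_S$ only if $S\subset S_m(x)$. Summing over these squares, we obtain
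\[
\frac1{r^2}\int_{\Om\cap B(x,r)}|u-\tilde u|^q\,d\mu\le C\Big(\frac{\Vert Du\Vert(\Om\cap S_m(x))}{\nu(S_m(x))}\Big)^q.
\]
The set of $x\in K$ for which the last quotient exceeds $\eps$ for some $m\ge n$ has $\nu$-measure at most $\Vert Du\Vert(N_{2\ell_n})/\eps$. So the quotient tends to $0$ for $\nu$-a.e.\ $x$. Since $\Om$ has positive lower density on $K$, it follows that $u$ has an $L^q$-trace at $\cH$-a.e.\ point of $K$.
\end{example}

\end{document}
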